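\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Standing Hypothesis}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{L^{\infty}}
\newcommand{\CzU}{\mathrm{C}_{0}^{\mathrm{u}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\NN}{\mathcal{N}}
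\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\VN}{VN}

\begin{document}

\title[Convolution semigroups on arbitrary cocycle deformations]{Convolution semigroups on arbitrary cocycle deformations of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a locally compact quantum group, $\Omega$ any measurable unitary $2$-cocycle on its dual, and $\HH$ a closed quantum subgroup carrying $\Omega$. We show that $\HH$-invariant convolution semigroups of states on $\G$ correspond canonically to $\HH^{\Omega}$-invariant ones on the deformation $\G^{\Omega}$. The correspondence preserves symmetry, with no co-amenability assumption, and extends to deformations by Galois objects. To identify the smallest possible $\HH$, we prove that every von Neumann subalgebra of a locally compact quantum group that is invariant under the co-multiplication is itself a locally compact quantum group.
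\end{abstract}

\maketitle

\section{Introduction and general preliminaries}

De~Commer proved in \cite{DC1} that twisting the co-multiplication of a locally compact quantum group by a measurable unitary $2$-cocycle always produces a locally compact quantum group. Every $2$-cocycle $\Omega$ on the dual $\hat{\G}$ of $\G$ therefore gives a deformation $\G^{\Omega}$ of $\G$, namely the dual of the twist $\hat{\G}_{\Omega}$. When $\Omega$ comes from a continuous cocycle $\Psi$ on the dual of a closed classical abelian subgroup $\Gamma$, this is the Rieffel deformation $\G^{\Psi}$, which can be described by means of crossed products \cite{Kas,FV}. Skalski and Viselter used that description to match the $\Gamma$-invariant convolution semigroups of states on $\G$ with those on $\G^{\Psi}$ \cite[Theorem~A]{SV2}, and they showed that symmetry is preserved when $\G$ is co-amenable. They proposed the case of an arbitrary $2$-cocycle as the ultimate generalisation of their theorem, and suggested that co-amenability might be unnecessary.

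In this paper we settle both points. Our starting observation is that a state $\mu$ of $\CzU(\G)$ is determined by its Fourier transform $\hat{\mu}\in\Li(\hat{\G})$, and that twisting does not change the algebra $\Li(\hat{\G})$. It thus makes sense to ask whether a state on $\G$ and a state on $\G^{\Omega}$ have the \emph{same} Fourier transform. Let $\HH$ be a closed quantum subgroup of $\G$, so that $\Li(\hat{\HH})\subseteq\Li(\hat{\G})$. We call $\mu$ \emph{$\HH$-invariant} if $\hat{\mu}$ commutes with $\Li(\hat{\HH})$; for classical $\HH$ this is invariance under the adjoint action. We say that $\HH$ \emph{carries} $\Omega$ if $\Omega\in\Li(\hat{\HH})\vt\Li(\hat{\HH})$. In that case $\HH^{\Omega}$ is a closed quantum subgroup of $\G^{\Omega}$.

\begin{thmx}\label{thmA}
Let $\G$ be a locally compact quantum group and $\Omega$ a measurable unitary $2$-cocycle on $\hat{\G}$.
\begin{enumerate}
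\item There is a smallest closed quantum subgroup of $\G$ carrying $\Omega$, and the von Neumann algebra of its dual is generated by the three legs of $(\hat{\Delta}\ot\id)(\Omega)$.
\item Let $\HH$ be any closed quantum subgroup carrying $\Omega$. Equality of Fourier transforms defines an affine $w^{*}$-homeomorphism $\mu\mapsto\mu^{\Omega}$ from the $\HH$-invariant states of $\CzU(\G)$ onto the $\HH^{\Omega}$-invariant states of $\CzU(\G^{\Omega})$. It preserves convolution and intertwines the unitary antipodes and the scaling groups.
\item In particular, the $w^{*}$-continuous convolution semigroups of $\HH$-invariant states on $\G$ are in one-to-one correspondence with those of $\HH^{\Omega}$-invariant states on $\G^{\Omega}$, and symmetric semigroups correspond to symmetric ones.
\end{enumerate}
\end{thmx}

For $\HH=\Gamma$ this is the correspondence of \cite{SV2}. We prove parts (2) and (3) more generally for comonoidal Morita equivalences, that is, for deformations by Galois objects that need not come from cocycles. Taking $\HH=\G$ then shows that central states can be transported along any such equivalence. For monoidally equivalent \emph{compact} quantum groups this is known from the work of Freslon \cite{Fre} and of De~Commer, Freslon and Yamashita \cite{DFY}, and the embedding we use in Subsection~\ref{sub:mult} is a locally compact analogue of a device employed there. For classical groups Theorem~\ref{thmA} gives the following.

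\begin{corx}\label{corB}
Let $H$ be a closed subgroup of a locally compact group $G$ and let $\Omega\in\VN(H)\vt\VN(H)$ be a unitary $2$-cocycle. Then the (symmetric) $w^{*}$-continuous convolution semigroups of probability measures on $G$ that are invariant under conjugation by $H$ are in canonical bijection with the (symmetric) $w^{*}$-continuous convolution semigroups of $H^{\Omega}$-invariant states on $G^{\Omega}$.
\end{corx}

Part (1) of Theorem~\ref{thmA} turns the invariance assumption into an explicit commutation relation. The legs in question generate a subalgebra that is invariant under the co-multiplication. To obtain a quantum subgroup from it by the theorem of Baaj and Vaes \cite[Proposition~A.5]{BV}, one also needs invariance under the scaling group and the unitary antipode. This is known to be automatic for classical groups and their duals \cite{TT}, for compact quantum groups, and for discrete ones \cite[Theorem~3.1]{NY}. J\'oziak, Kasprzak and So{\l}tan raised the question whether it is automatic in general \cite[Subsection~1.4]{JKS}. We show that it is.

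\begin{thmx}\label{thmC}
Let $\G$ be a locally compact quantum group and $N\subseteq\Li(\G)$ a von Neumann subalgebra with $\Delta(N)\subseteq N\vt N$. Then $N$ is preserved by the scaling group and by the unitary antipode. Consequently $(N,\Delta|_{N})$ is a locally compact quantum group.
\end{thmx}

The paper is organised as follows. We end this section with notation and some modular theory. In Section~\ref{sec:inv} we prove Theorem~\ref{thmC} by comparing the dual weights of the left and the right translation actions on $N$. In Section~\ref{sec:twist} we deduce part (1) of Theorem~\ref{thmA}, introduce our general setting, and transport completely bounded multipliers. Section~\ref{sec:conv} treats convolution semigroups. The rest of Theorem~\ref{thmA}, and with it Corollary~\ref{corB}, follows from Theorems~\ref{thm:main} and~\ref{thm:sym} applied to Example~\ref{ex:link}.

We also examine the invariance assumption itself. We do not claim that it is necessary for each individual pair $(\mu,\Omega)$. It does become necessary once cohomologous cocycles are allowed, in the sense of Proposition~\ref{prop:converse}, and Example~\ref{ex:legs} shows that it cannot be weakened to commutation with the two legs of $\Omega$. Finally, Example~\ref{ex:mautner} provides an example with a non-compact abelian subgroup, as asked for at the end of \cite{SV2}.

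\subsection{Notation and conventions}

Von Neumann subalgebras contain the unit, and $A\vee B$ is the von Neumann algebra generated by $A$ and $B$. We use the leg numbering notation. The \emph{$k$-th leg} of an element, or of a subset, of a tensor product of von Neumann algebras is the von Neumann algebra generated by its slices by normal functionals on all factors but the $k$-th. For an n.s.f.\ weight $\theta$ we write $\NN_{\theta}$, $\Lambda_{\theta}$, $J_{\theta}$ and $\sigma^{\theta}$ for the left ideal of square-integrable elements, the GNS map, the modular conjugation and the modular group. One-parameter automorphism groups of von Neumann algebras are point--ultraweakly continuous.

\subsection{A few facts on weights and analytic generators}

Let $\theta$ be an n.s.f.\ weight on a von Neumann algebra $N$. We use the following results; see \cite{Haa} and \cite[Sections~VIII.3 and IX.4]{Tak}.
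\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $T$ is an n.s.f.\ operator-valued weight from a larger algebra to $N$, then $\sigma^{\theta\circ T}$ restricts to $\sigma^{\theta}$ on $N$.
\item\label{M2} For $x,y\in N$, we have $x\in D(\sigma^{\theta}_{-i})$ and $\sigma^{\theta}_{-i}(x)=y$ if and only if $\NN_{\theta}x^{*}\subseteq\NN_{\theta}$, $\NN_{\theta}y\subseteq\NN_{\theta}$ and $\theta(xb^{*}a)=\theta(b^{*}ay)$ for all $a,b\in\NN_{\theta}$.
\item\label{M3} If $x$ is entire for $\sigma^{\theta}$ and $a\in\NN_{\theta}$, then $ax\in\NN_{\theta}$ and $\Lambda_{\theta}(ax)=J_{\theta}\sigma^{\theta}_{i/2}(x)^{*}J_{\theta}\Lambda_{\theta}(a)$.
\end{enumerate}
The next lemma is a form of the standard fact, also used in \cite{Haa}, that a one-parameter group is determined by its analytic generator.

\begin{lem}\label{lem:analytic}
Let $A\subseteq B$ be von Neumann algebras with one-parameter automorphism groups $\alpha$ and $\beta$, respectively. Let $x\in A$ be entire for $\alpha$, and suppose that $\alpha_{z}(x)\in D(\beta_{-i})$ and $\beta_{-i}(\alpha_{z}(x))=\alpha_{z-i}(x)$ for all $z\in\CC$. Then $x$ is entire for $\beta$, and $\beta_{z}(x)=\alpha_{z}(x)$ for all $z\in\CC$.
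\end{lem}

\begin{proof}
Let $\omega\in B_{*}$ be such that $t\mapsto\omega\circ\beta_{t}$ extends to an entire function $z\mapsto\omega_{z}$. Such functionals are dense in $B_{*}$. The function $f(z):=\omega_{-z}(\alpha_{z}(x))$ is entire and bounded on horizontal strips, and $f(z-i)=\omega_{-z+i}(\beta_{-i}(\alpha_{z}(x)))=f(z)$. Hence $f$ is constant. This gives $\beta_{-t}(\alpha_{t}(x))=x$ for $t\in\R$, and the assertion follows.
\end{proof}

\section{Locally compact quantum groups and invariant subalgebras}\label{sec:inv}

In this section we recall the necessary background and prove Theorem~\ref{thmC}.

\subsection{Locally compact quantum groups}

We follow the conventions of \cite{KV1,KV2}. Let $\G$ be a locally compact quantum group. Throughout this section we write $M:=\Li(\G)$ and $\hat{M}:=\Li(\hat{\G})$, both acting on $L^{2}(\G)$. The co-multiplication, left Haar weight, antipode, unitary antipode and scaling group are $\Delta$, $\varphi$, $S$, $R$ and $\tau$, so that $S=R\circ\tau_{-i/2}$ and $S^{2}=\tau_{-i}$. The GNS map and the modular data of $\varphi$ are $\Lambda,\nabla,J,\sigma$. Objects attached to $\hat{\G}$ carry hats.

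The left and right regular representations $W\in M\vt\hat{M}$ and $V\in\hat{M}'\vt M$ satisfy
\[
\Delta(x)=W^{*}(1\ot x)W=V(x\ot1)V^{*}\quad(x\in M),\qquad(\id\ot\Delta)(V)=V_{12}V_{13},
\]
and their slices are ultraweakly dense in the indicated algebras. We have $M\cap\hat{M}=M\cap\hat{M}'=\CC1$ and
\begin{equation}\label{eq:tauR}
\tau_{t}(x)=\hat{\nabla}^{it}x\hat{\nabla}^{-it},\qquad R(x)=\hat{J}x^{*}\hat{J}\qquad(x\in M,\ t\in\R).
\end{equation}

A von Neumann subalgebra $N\subseteq M$ is a \emph{right coideal} if $\Delta(N)\subseteq N\vt M$, a \emph{left coideal} if $\Delta(N)\subseteq M\vt N$, and \emph{invariant} if $\Delta(N)\subseteq N\vt N$. By \cite[Proposition~A.5]{BV}, an invariant subalgebra preserved by $\tau$ and $R$ is a locally compact quantum group. Closed quantum subgroups are meant in the sense of Vaes: $\HH$ is a closed quantum subgroup of $\G$ if $\Li(\hat{\HH})$, with its co-multiplication, is an invariant subalgebra of $\Li(\hat{\G})$.

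\subsection{Crossed products and coideals}

Let $\alpha:N\to M\vt N$ be a left action of $\G$ on a von Neumann algebra $N$, and let $\G\ltimes N:=\alpha(N)\vee(\hat{M}\ot1)$. We need three results of Vaes \cite[Sections~2 and 3]{Vae}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} We have $\alpha(N)=\{z\in M\vt N:(\id\ot\alpha)(z)=(\Delta\ot\id)(z)\}$.
\item\label{C2} The dual action $\hat{\alpha}:\G\ltimes N\to\hat{M}\vt(\G\ltimes N)$ has the form $\hat{\alpha}(z)=\tilde{W}_{12}z_{23}\tilde{W}_{12}^{*}$, where the unitary $\tilde{W}$ depends only on $\G$. The map $T:=(\hat{\varphi}\ot\id\ot\id)\circ\hat{\alpha}$ is an n.s.f.\ operator-valued weight from $\G\ltimes N$ to $\alpha(N)$. By \cite[Proposition~3.1]{KV2}, $T(a\ot1)=\hat{\varphi}(a)1$ for every $a\in\hat{M}_{+}$, also when $\hat{\varphi}(a)=\infty$.
\item\label{C3} For an n.s.f.\ weight $\theta$ on $N$, the dual weight $\tilde{\theta}:=\theta\circ\alpha^{-1}\circ T$ has a GNS construction in the natural representation of $\G\ltimes N$ on $L^{2}(\G)\ot L^{2}(N,\theta)$, with
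\[
\Lambda_{\tilde{\theta}}\big((a\ot1)\alpha(d)\big)=\hat{\Lambda}(a)\ot\Lambda_{\theta}(d)\qquad(a\in\NN_{\hat{\varphi}},\ d\in\NN_{\theta}).
\]
\end{enumerate}
Like every normal weight, $\hat{\varphi}$ is the sum of a family $(\omega_{i})$ of normal positive functionals. Extend these to normal positive functionals on $B(L^{2}(\G))$ and put $\Phi_{i}(x):=(\omega_{i}\ot\id)(\tilde{W}(1\ot x)\tilde{W}^{*})$. The $\Phi_{i}$ are normal completely positive maps on $B(L^{2}(\G))$ that do not depend on the action. Each $\Phi_{i}\ot\id$ preserves $\G\ltimes N$, and
\begin{equation}\label{eq:Tsum}
T=\sum_{i}\Phi_{i}\ot\id.
\end{equation}
Passing to the opposite quantum group gives the same statements for a right action $\beta:N\to N\vt M$. Its crossed product is $N\rtimes\G:=\beta(N)\vee(1\ot\hat{M}')$, and its operator-valued weight has the form $\sum_{j}\id\ot\Phi'_{j}$, with maps $\Phi'_{j}$ that do not depend on $\beta$.

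For a von Neumann subalgebra $A\subseteq M$, write $A_{(1)}$ and $A_{(2)}$ for the first and second legs of $\Delta(A)$. The following lemma is known; part (3) is a case of the biduality of coideals \cite[Theorem~3.9]{KS}.

\begin{lem}\label{lem:coideal}
\begin{enumerate}
\item If $N$ is a right coideal, $x\in M$ and $\Delta(x)\in N\vt M$, then $x\in N$. The analogous statement holds for left coideals.
\item For every von Neumann subalgebra $A\subseteq M$ we have $A\subseteq A_{(1)}$ and $A\subseteq A_{(2)}$. Hence, if $N$ is invariant and $y\in B(L^{2}(\G))$, then $y\ot1$ commutes with $\Delta(N)$ if and only if $y\in N'$.
\item If $N$ is invariant and $C:=N'\cap\hat{M}$, then $M\cap C'=N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \ref{C1} to the right action $\Delta|_{N}$. Co-associativity gives $\Delta(x)\in\Delta(N)$, so $x\in N$.

(2) By co-associativity $A_{(1)}$ is a right coideal, and $\Delta(A)\subseteq A_{(1)}\vt M$. So $A\subseteq A_{(1)}$ by (1), and similarly $A\subseteq A_{(2)}$. For invariant $N$ we get $N_{(1)}=N$, which is the last assertion.

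(3) Clearly $N\subseteq M\cap C'$. Let $x\in M$ belong to $C'=N\vee\hat{M}'$. Since $W$ commutes with $1\ot\hat{M}'$,
\[
\Delta(x)=W^{*}(1\ot x)W\in\Delta(N)\vee(1\ot\hat{M}')\subseteq N\vt B(L^{2}(\G)).
\]
Thus $\Delta(x)\in N\vt M$, and $x\in N$ by (1).
\end{proof}

\subsection{Invariant subalgebras are quantum groups}

In this subsection $N\subseteq M$ is an invariant subalgebra, $C:=N'\cap\hat{M}$, and $\theta$ is an arbitrary n.s.f.\ weight on $N$. The restriction $\Delta|_{N}$ is both a left and a right action of $\G$. We denote the two crossed products by
\[
A:=\Delta(N)\vee(\hat{M}\ot1),\qquad B:=\Delta(N)\vee(1\ot\hat{M}'),
\]
and the dual weight on $A$ by $\tilde{\theta}$. The next proposition is the key step. Its statement concerns only the left action, but its proof uses both.

\begin{prop}\label{prop:key}
The modular group $\sigma^{\tilde{\theta}}$ preserves the subalgebra $C\ot1$ of $A$.
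\end{prop}

\begin{proof}
Put $\Delta^{(2)}:=(\Delta\ot\id)\circ\Delta$. Checking on generators, we see that $\id\ot\Delta$ restricts to a right action of $\G$ on $A$, and that $\Delta\ot\id$ restricts to a left action of $\G$ on $B$. These two actions have the same crossed product, namely
\[
D:=\Delta^{(2)}(N)\vee(\hat{M}\ot1\ot1)\vee(1\ot1\ot\hat{M}').
\]
Let $A_{1}:=(\id\ot\Delta)(A)$ and $B_{1}:=(\Delta\ot\id)(B)$. By \ref{C2} and \eqref{eq:Tsum} we have n.s.f.\ operator-valued weights
\[
T_{l}:=\sum_{i}\Phi_{i}\ot\id\ot\id\ \text{ from $D$ to $B_{1}$},\qquad T_{r}:=\sum_{j}\id\ot\id\ot\Phi'_{j}\ \text{ from $D$ to $A_{1}$}.
\]
The same formula shows that, under the isomorphisms $A\cong A_{1}$ and $B\cong B_{1}$, the restrictions $T_{l}|_{A_{1}}$ and $T_{r}|_{B_{1}}$ are the canonical operator-valued weights of the crossed products $A$ and $B$. Both take values in the extended positive part of $\Delta^{(2)}(N)$.

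Extend these maps normally to the extended positive parts. For $z\in D_{+}$ and $\rho\in D_{*}^{+}$, interchanging two sums of non-negative terms gives
\[
\langle T_{l}(T_{r}(z)),\rho\rangle=\sum_{i,j}\rho\big((\Phi_{i}\ot\id\ot\Phi'_{j})(z)\big)=\langle T_{r}(T_{l}(z)),\rho\rangle.
\]
Therefore, if $\theta_{A}$ and $\theta_{B}$ denote the two dual weights of $\theta$ transported to $A_{1}$ and $B_{1}$, then $\theta_{A}\circ T_{r}=\theta_{B}\circ T_{l}$. By \ref{M1}, the modular group of this weight on $D$ preserves both $A_{1}$ and $B_{1}$, and it restricts to $\sigma^{\theta_{A}}$ on $A_{1}$. Consequently $\sigma^{\theta_{A}}$ preserves $A_{1}\cap B_{1}'$. It remains to show that
\[
A_{1}\cap B_{1}'=C\ot1\ot1.
\]

The inclusion $\supseteq$ is clear. Conversely, let $z\in A$ be such that $(\id\ot\Delta)(z)$ commutes with $B_{1}$. It then commutes with $1\ot1\ot\hat{M}'$, so its third leg lies in $M\cap\hat{M}=\CC1$. Lemma~\ref{lem:coideal}~(1), applied to the coideal $\CC1$ and to the slices of $z$, shows that $z=x\ot1$ for some $x\in B(L^{2}(\G))$.

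The generators of $A$ lie in $V(B(L^{2}(\G))\ot1)V^{*}$, so $x\ot1=V(y\ot1)V^{*}$ for some $y$. Applying $\id\ot\Delta$ we obtain
\[
x\ot1\ot1=V_{12}V_{13}(y\ot1\ot1)V_{13}^{*}V_{12}^{*}=V_{12}(x\ot1\ot1)V_{12}^{*}.
\]
Thus $x$ commutes with the first leg of $V$, that is, $x\in\hat{M}$. Finally, $x\ot1$ commutes with $\Delta(N)$ because $x\ot1\ot1$ commutes with $\Delta^{(2)}(N)$. So $x\in C$ by Lemma~\ref{lem:coideal}~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{prop:key} there is a one-parameter automorphism group $\kappa$ of $C$ with $\sigma_{t}^{\tilde{\theta}}(x\ot1)=\kappa_{t}(x)\ot1$. We first show that $\kappa$ is the restriction of $\hat{\sigma}$.

Fix $d\in\NN_{\theta}$ with $\theta(d^{*}d)=1$, and put $\eta(a):=(a\ot1)\Delta(d)\in A$ for $a\in\hat{M}$. By \ref{C2},
\[
\tilde{\theta}(\eta(a)^{*}\eta(a))=\hat{\varphi}(a^{*}a)\in[0,\infty].
\]
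So $a\in\NN_{\hat{\varphi}}$ if and only if $\eta(a)\in\NN_{\tilde{\theta}}$, and $\hat{\varphi}(b^{*}a)=\tilde{\theta}(\eta(b)^{*}\eta(a))$ for $a,b\in\NN_{\hat{\varphi}}$. Since $C\ot1$ commutes with $\Delta(N)$, we also have $\eta(ax)=\eta(a)(x\ot1)$ for $x\in C$.

Let $x\in C$ be entire for $\kappa$ and put $y:=\kappa_{-i}(x)$. Applying \ref{M2} to $\tilde{\theta}$, we find that $\NN_{\hat{\varphi}}x^{*}$ and $\NN_{\hat{\varphi}}y$ are contained in $\NN_{\hat{\varphi}}$, and that for $a,b\in\NN_{\hat{\varphi}}$,
\[
\hat{\varphi}(xb^{*}a)=\tilde{\theta}\big((x\ot1)\eta(b)^{*}\eta(a)\big)=\tilde{\theta}\big(\eta(b)^{*}\eta(a)(y\ot1)\big)=\hat{\varphi}(b^{*}ay).
\]
Now \ref{M2} for $\hat{\varphi}$ gives $x\in D(\hat{\sigma}_{-i})$ and $\hat{\sigma}_{-i}(x)=\kappa_{-i}(x)$. By Lemma~\ref{lem:analytic} and the density of entire elements, $\hat{\sigma}_{t}|_{C}=\kappa_{t}$ for all $t\in\R$. In particular $\Ad(\hat{\nabla}^{it})$ preserves $C$. By \eqref{eq:tauR} it also preserves $M$, so it preserves $M\cap C'=N$. Thus $\tau_{t}(N)=N$.

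We turn to the unitary antipode. For $x\in C$ entire, $a\in\NN_{\hat{\varphi}}$ and any $d\in\NN_{\theta}$, we have $(a\ot1)\Delta(d)(x\ot1)=(ax\ot1)\Delta(d)$. Apply $\Lambda_{\tilde{\theta}}$ to both sides and use \ref{C3} and \ref{M3}:
\[
J_{\tilde{\theta}}\big(\kappa_{i/2}(x)^{*}\ot1\big)J_{\tilde{\theta}}\big(\hat{\Lambda}(a)\ot\Lambda_{\theta}(d)\big)=\hat{J}\kappa_{i/2}(x)^{*}\hat{J}\hat{\Lambda}(a)\ot\Lambda_{\theta}(d).
\]
By density, $\hat{J}x\hat{J}\ot1=J_{\tilde{\theta}}(x\ot1)J_{\tilde{\theta}}$ for all $x\in C$. The right-hand side commutes with $A$, and in particular with $\Delta(N)$. Lemma~\ref{lem:coideal}~(2) yields $\hat{J}C\hat{J}\subseteq N'$. Hence $R(N)=\hat{J}N\hat{J}$ is contained in $M\cap C'=N$, and equality holds because $R^{2}=\id$. The last assertion of the theorem follows from \cite[Proposition~A.5]{BV}.
\end{proof}

\begin{rem}
The von Neumann algebra generated by the coefficients of any unitary representation is invariant, so it is a locally compact quantum group. In particular, the saturation under the scaling group in the description of Hopf images in \cite[Theorem~2.6]{JKS} is never needed.
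\end{rem}

\section{Cocycle twisting and linking structures}\label{sec:twist}

This section sets up the deformations we consider and shows how multipliers pass through them.

\subsection{The smallest subgroup carrying a cocycle}

A \emph{$2$-cocycle} on $\hat{\G}$ is a unitary $\Omega\in\Li(\hat{\G})\vt\Li(\hat{\G})$ such that
\begin{equation}\label{eq:cocycle}
\Omega_{12}\cdot(\hat{\Delta}\ot\id)(\Omega)=\Omega_{23}\cdot(\id\ot\hat{\Delta})(\Omega).
\end{equation}
Put $\hat{\Delta}_{\Omega}:=\Ad(\Omega)\circ\hat{\Delta}$. By \cite{DC1}, $\hat{\G}_{\Omega}:=(\Li(\hat{\G}),\hat{\Delta}_{\Omega})$ is a locally compact quantum group. Its dual is denoted by $\G^{\Omega}$.

\begin{prop}\label{prop:support}
The von Neumann algebra $N_{\Omega}$ generated by the three legs of $(\hat{\Delta}\ot\id)(\Omega)$ is the smallest invariant subalgebra $N\subseteq\Li(\hat{\G})$ with $\Omega\in N\vt N$. Consequently, part (1) of Theorem~\ref{thmA} holds.
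\end{prop}

\begin{proof}
Every invariant $N$ with $\Omega\in N\vt N$ clearly contains $N_{\Omega}$. Let $A$ and $B$ be the first and second legs of $\Omega$. By \eqref{eq:cocycle}, the first leg of $(\hat{\Delta}\ot\id)(\Omega)$ lies in $A$, and the third leg of $(\id\ot\hat{\Delta})(\Omega)$ lies in $B$. So $A$ is a right coideal and $B$ is a left coideal. It follows that
\[
(\id\ot\hat{\Delta})(\hat{\Delta}(A))=(\hat{\Delta}\ot\id)(\hat{\Delta}(A))\subseteq A\vt A_{(2)}\vt A_{(2)},
\]
and slicing off the first factor shows that $A_{(2)}$ is invariant. Similarly $B_{(1)}$ is invariant. By Lemma~\ref{lem:coideal}~(2), $A\subseteq A_{(2)}$ and $B\subseteq B_{(1)}$.

The legs of $(\hat{\Delta}\ot\id)(\Omega)$ are $A$, $A_{(2)}$ and $B$. Hence $N_{\Omega}=A_{(2)}\vee B$ and $\Omega\in N_{\Omega}\vt N_{\Omega}$. By \eqref{eq:cocycle} again, $N_{\Omega}$ contains the middle leg $B_{(1)}$ of $(\id\ot\hat{\Delta})(\Omega)$. Therefore $N_{\Omega}=A_{(2)}\vee B_{(1)}$ is invariant. By Theorem~\ref{thmC} applied to $\hat{\G}$, it equals $\Li(\hat{\HH})$ for a closed quantum subgroup $\HH$ of $\G$.
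\end{proof}

\subsection{Linking structures}

Let $\G_{1},\G_{2}$ be locally compact quantum groups, and from now on write $M_{i}:=\Li(\hat{\G}_{i})$. A \emph{link} between them is a von Neumann algebra $Q$ equipped with
\begin{itemize}
\item projections $e_{1},e_{2}$ of central support $1$ such that $e_{1}+e_{2}=1$ and $e_{i}Qe_{i}=M_{i}$;
\item a normal co-associative (non-unital) $*$-homomorphism $\Delta_{Q}:Q\to Q\vt Q$ that restricts to $\hat{\Delta}_{i}$ on $M_{i}$ for $i=1,2$.
\end{itemize}
These are De~Commer's linking weak von Neumann bialgebras. They define comonoidal Morita equivalence, and they are the dual description of bi-Galois objects \cite{DC1,DC2}.

\begin{hyp}\label{hyp}
$Q$ is a link between $\G_{1}$ and $\G_{2}$, and $P\subseteq Q$ is a von Neumann subalgebra with $\Delta_{Q}(P)\subseteq P\vt P$ that contains $e_{1}$ and $e_{2}$ as projections of central support $1$ in $P$. We write $P_{ij}:=e_{i}Pe_{j}$, $N_{i}:=P_{ii}$ and $C_{i}:=N_{i}'\cap M_{i}$.
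\end{hyp}

By Theorem~\ref{thmC}, $N_{i}=\Li(\hat{\HH}_{i})$ for a closed quantum subgroup $\HH_{i}$ of $\G_{i}$. Moreover $N_{i}$, and hence $C_{i}$, is preserved by the scaling group and the unitary antipode of $\hat{\G}_{i}$. One may always take $P=Q$, and then $C_{i}$ is the centre of $M_{i}$.

The compression $z\mapsto ze_{i}$ is an isomorphism from $P'\cap Q$ onto $C_{i}$. Indeed, it is injective because $e_{i}$ has central support $1$ in $P$. For surjectivity, note that every $a\in C_{i}$ equals $ze_{i}$ for some $z\in P'$. Then $z\,pe_{i}q=paq\in Q$ for $p,q\in P$, and the elements $pe_{i}q$ span a dense ideal of $P$, so $z\in Q$. We obtain an isomorphism $\vartheta:C_{1}\to C_{2}$, $ze_{1}\mapsto ze_{2}$, which satisfies
\begin{equation}\label{eq:theta}
ax=x\vartheta(a)\qquad(a\in C_{1},\ x\in P_{12}).
\end{equation}
Interchanging the indices $1$ and $2$ replaces $\vartheta$ by $\vartheta^{-1}$.

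\begin{example}\label{ex:link}
Let $\HH$ be a closed quantum subgroup of $\G$ carrying a $2$-cocycle $\Omega$. Put $\Omega_{1}:=1$, $\Omega_{2}:=\Omega$, $Q:=B(\CC^{2})\ot\Li(\hat{\G})$ and $P:=B(\CC^{2})\ot\Li(\hat{\HH})$. With the tensor factors suitably reordered, define
\[
\Delta_{Q}(e_{ij}\ot x):=e_{ij}\ot e_{ij}\ot\Omega_{i}\hat{\Delta}(x)\Omega_{j}^{*}.
\]
This map is co-associative by \eqref{eq:cocycle}. Standing Hypothesis~\ref{hyp} holds with $\G_{1}=\G$, $\G_{2}=\G^{\Omega}$, $\HH_{1}=\HH$ and $\HH_{2}=\HH^{\Omega}$, and $\vartheta$ is the identity map.
\end{example}

We call $X\in P_{ij}\vt B(\mathcal{K})$ \emph{unitary} if $X^{*}X=e_{j}\ot1$ and $XX^{*}=e_{i}\ot1$. The unitaries in the next lemma are the off-diagonal regular representations of De~Commer's theory. We include a proof, modelled on the construction of the multiplicative unitary in \cite{KV1}, because it is essential that their first legs lie in $P$ and not merely in $Q$.

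\begin{lem}\label{lem:XY}
There are non-zero Hilbert spaces $\mathcal{K},\mathcal{L}$ and unitaries $Y\in P_{21}\vt B(\mathcal{K})$ and $X\in P_{12}\vt B(\mathcal{L})$ such that $(\Delta_{Q}\ot\id)(Y)=Y_{13}Y_{23}$ and $(\Delta_{Q}\ot\id)(X)=X_{13}X_{23}$.
\end{lem}

\begin{proof}
By symmetry it suffices to construct $Y$. Represent $P$ standardly on $\mathcal{H}$, and let $\varphi_{2}$ be the left Haar weight of $N_{2}$. The space $\mathfrak{n}:=\{y\in P_{12}:\varphi_{2}(y^{*}y)<\infty\}$ contains $P_{12}\NN_{\varphi_{2}}$, so it is non-zero. Let $\Lambda_{0}:\mathfrak{n}\to\mathcal{K}$ be its completion for the norm $\varphi_{2}(y^{*}y)^{1/2}$.

Let $(f_{k})$ be an orthonormal basis of $e_{1}\mathcal{H}$. For $\xi\in e_{2}\mathcal{H}$ and $y\in\mathfrak{n}$, the elements $y_{k}:=(\omega_{\xi,f_{k}}\ot\id)(\Delta_{Q}(y))$ satisfy $\sum_{k}y_{k}^{*}y_{k}=(\omega_{\xi,\xi}\ot\id)(\Delta_{Q}(y^{*}y))$. By left invariance of $\varphi_{2}$ and polarisation, the formula $G(\xi\ot\Lambda_{0}(y)):=\sum_{k}f_{k}\ot\Lambda_{0}(y_{k})$ defines an isometry $G:e_{2}\mathcal{H}\ot\mathcal{K}\to e_{1}\mathcal{H}\ot\mathcal{K}$. For every vector functional $\omega$,
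\[
(\omega\ot\id)(G)\Lambda_{0}(y)=\Lambda_{0}\big((\omega\ot\id)(\Delta_{Q}(y))\big).
\]
This formula shows that $G$ commutes with $P'\ot1$, so $G\in P_{12}\vt B(\mathcal{K})$. Together with co-associativity it also gives $(\Delta_{Q}\ot\id)(G)=G_{23}G_{13}$.

The projection $p:=GG^{*}\in N_{1}\vt B(\mathcal{K})$ therefore satisfies
\begin{equation}\label{eq:p}
(\Delta_{Q}\ot\id)(p)=G_{23}\,p_{13}\,G_{23}^{*}\le e_{1}\ot p.
\end{equation}
Let $N_{1}$ act on its own GNS space, and let $W_{0}\in N_{1}\vt\hat{N}_{1}$ be its left regular representation. Then \eqref{eq:p} says that $(1-p)_{23}(W_{0}^{*})_{12}\,p_{23}=0$. Slicing gives $(1-p)(b\ot1)p=0$ for all $b\in\hat{N}_{1}$, so $p$ commutes with $\hat{N}_{1}\ot1$. As $N_{1}\cap\hat{N}_{1}'$ is trivial, $p=e_{1}\ot p_{0}$ for a projection $p_{0}$. Hence $(\Delta_{Q}\ot\id)(p)=e_{1}\ot p$, and \eqref{eq:p} becomes $G(e_{2}\ot p_{0})G^{*}=GG^{*}$. Since $G$ is an isometry, $p_{0}=1$. So $Y:=G^{*}$ is as required.
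\end{proof}

\subsection{Transporting multipliers}\label{sub:mult}

For a locally compact quantum group $\G$, the left regular representation $\hat{W}\in\Li(\hat{\G})\vt\Li(\G)$ of $\hat{\G}$ satisfies
\begin{equation}\label{eq:What}
(\hat{\Delta}\ot\id)(\hat{W})=\hat{W}_{13}\hat{W}_{23},\qquad(\id\ot\Delta)(\hat{W})=\hat{W}_{13}\hat{W}_{12}.
\end{equation}
We call $a\in\Li(\hat{\G})$ a \emph{completely bounded multiplier} if there is a normal completely bounded map $T_{a}$ on $\Li(\G)$ with
\[
(\id\ot T_{a})(\hat{W})=\hat{W}(a\ot1).
\]
Such a map is unique, and by \eqref{eq:What} it satisfies $\Delta\circ T_{a}=(T_{a}\ot\id)\circ\Delta$.

\begin{prop}\label{prop:mult}
Assume Standing Hypothesis~\ref{hyp} and let $a\in C_{1}$. Then $a$ is a completely bounded multiplier for $\G_{1}$ if and only if $\vartheta(a)$ is one for $\G_{2}$. In this case $\|T_{\vartheta(a)}\|_{\mathrm{cb}}=\|T_{a}\|_{\mathrm{cb}}$, and $T_{\vartheta(a)}$ is unital and completely positive if and only if $T_{a}$ is.
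\end{prop}

\begin{proof}
Write $\hat{W}^{i}$ for the left regular representation of $\hat{\G}_{i}$. With $X,Y$ as in Lemma~\ref{lem:XY}, put
\[
\mathcal{B}:=B(\mathcal{K})\vt\Li(\G_{1})\vt B(\mathcal{L}),\qquad U:=Y_{12}\hat{W}^{1}_{13}X_{14}\in M_{2}\vt\mathcal{B}.
\]
The element $U$ is unitary. Each of its three factors satisfies the representation identity for $\Delta_{Q}$, and they use different tensor factors of $\mathcal{B}$. Hence, counting $\mathcal{B}$ as a single leg, $(\hat{\Delta}_{2}\ot\id)(U)=U_{13}U_{23}$. Since $\hat{W}^{2}$ implements $\hat{\Delta}_{2}$, this can be written as $U_{23}\hat{W}^{2}_{12}U_{23}^{*}=\hat{W}^{2}_{12}U_{13}$. Consequently
\[
\pi:\Li(\G_{2})\to B(L^{2}(\G_{2}))\vt\mathcal{B},\qquad\pi(x):=U(x\ot1)U^{*},
\]
is an injective normal unital $*$-homomorphism for which, with all legs displayed,
\[
(\id\ot\pi)(\hat{W}^{2})=\hat{W}^{2}_{12}Y_{13}\hat{W}^{1}_{14}X_{15}=:Z.
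\]

Suppose that $a$ is a completely bounded multiplier, and consider the normal completely bounded map $\tilde{T}:=\id\ot\id\ot T_{a}\ot\id$ on $B(L^{2}(\G_{2}))\vt\mathcal{B}$. Only one of the four factors of $Z$ involves the leg on which $T_{a}$ acts. Therefore, by \eqref{eq:theta},
\[
(\id\ot\tilde{T})(Z)=\hat{W}^{2}_{12}Y_{13}\hat{W}^{1}_{14}\,a_{1}\,X_{15}=Z\,\vartheta(a)_{1}=(\id\ot\pi)\big(\hat{W}^{2}(\vartheta(a)\ot1)\big).
\]
Slicing off the first leg and using normality, we see that $\tilde{T}$ preserves $\pi(\Li(\G_{2}))$. We also see that $\vartheta(a)$ is a completely bounded multiplier, with
\[
T_{\vartheta(a)}=\pi^{-1}\circ\tilde{T}\circ\pi.
\]
So $\|T_{\vartheta(a)}\|_{\mathrm{cb}}\le\|T_{a}\|_{\mathrm{cb}}$, and $T_{\vartheta(a)}$ is unital and completely positive if $T_{a}$ is. Interchanging the indices gives the converse statements.
\end{proof}

\section{Convolution semigroups on the deformations}\label{sec:conv}

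We now apply the preceding results to states and their convolution semigroups.

\subsection{States and their Fourier transforms}

Let $\G$ be a locally compact quantum group. The convolution of $\mu,\nu\in\CzU(\G)^{*}$ is $\mu\star\nu:=(\mu\ot\nu)\circ\Delta^{\mathrm{u}}$. A \emph{convolution semigroup of states} is a family $(\mu_{t})_{t\ge0}$ of states of $\CzU(\G)$ such that $\mu_{0}$ is the co-unit $\epsilon$ and $\mu_{s}\star\mu_{t}=\mu_{s+t}$. It is \emph{symmetric} if $\mu_{t}\circ R^{\mathrm{u}}=\mu_{t}$ for all $t$.

Let $\hat{\mathbb{W}}\in\mathrm{M}(\mathrm{C}_{0}(\hat{\G})\ot_{\min}\CzU(\G))$ be the half-universal lift of $\hat{W}$. The \emph{Fourier transform} of $\mu\in\CzU(\G)^{*}$ is $\hat{\mu}:=(\id\ot\mu)(\hat{\mathbb{W}})\in\Li(\hat{\G})$. We use the following facts. The first three are contained in \cite{Kus}. The last is Daws's theorem \cite{Daw} that the normal completely positive maps $T$ on $\Li(\G)$ with $\Delta\circ T=(T\ot\id)\circ\Delta$ are precisely the convolution operators $\mathscr{R}_{\mu}$ of positive functionals $\mu$; see also \cite[Theorem~2.1]{SV1}.
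\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The slices $(\omega\ot\id)(\hat{\mathbb{W}})$, $\omega\in L^{1}(\hat{\G})$, are dense in $\CzU(\G)$. So $\mu\mapsto\hat{\mu}$ is injective, and on bounded sets it is a homeomorphism onto its image from the $w^{*}$-topology to the ultraweak topology.
\item\label{F2} We have $\hat{\epsilon}=1$, $\widehat{\mu\star\nu}=\hat{\nu}\hat{\mu}$, $\widehat{\mu\circ R^{\mathrm{u}}}=\hat{R}(\hat{\mu})$ and $\widehat{\mu\circ\tau^{\mathrm{u}}_{t}}=\hat{\tau}_{-t}(\hat{\mu})$.
\item\label{F3} The Fourier transforms of states are the coefficients $(\id\ot\omega_{\xi,\xi})(U)$ of unitary representations $U$ of $\hat{\G}$ at unit vectors $\xi$. In particular, if $\mu$ is a state, then $\hat{\mu}\in D(\hat{S})$ and $\hat{S}(\hat{\mu})=\hat{\mu}^{*}$.
\item\label{F4} An element $a\in\Li(\hat{\G})$ is the Fourier transform of a state $\mu$ if and only if it is a completely bounded multiplier with $T_{a}$ unital and completely positive. In that case $T_{a}=\mathscr{R}_{\mu}$.
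\end{enumerate}

\begin{defn}
Let $\HH$ be a closed quantum subgroup of $\G$. A state $\mu$ of $\CzU(\G)$ is \emph{$\HH$-invariant} if $\hat{\mu}\in\Li(\hat{\HH})'$.
\end{defn}

If $\HH$ is a classical group $H$, then $\Li(\hat{\HH})$ is generated by the Fourier transforms of the characters $\delta_{h}$ of $\CzU(\G)$ given by the points $h\in H$. By \ref{F2}, the condition then says that $\delta_{h}\star\mu\star\delta_{h^{-1}}=\mu$ for all $h\in H$. This is the invariance under the adjoint action considered in \cite{SV2}.

\subsection{Deforming convolution semigroups}

In this subsection we assume Standing Hypothesis~\ref{hyp}. Thus a state $\mu$ of $\CzU(\G_{i})$ is $\HH_{i}$-invariant exactly when $\hat{\mu}\in C_{i}$.

\begin{thm}\label{thm:main}
The relation $\widehat{\mu'}=\vartheta(\hat{\mu})$ defines an affine $w^{*}$-homeomorphism $\mu\mapsto\mu'$ from the $\HH_{1}$-invariant states of $\CzU(\G_{1})$ onto the $\HH_{2}$-invariant states of $\CzU(\G_{2})$. It maps the co-unit to the co-unit and satisfies $(\mu\star\nu)'=\mu'\star\nu'$. Consequently $(\mu_{t})_{t\ge0}\mapsto(\mu'_{t})_{t\ge0}$ is a bijection between the $w^{*}$-continuous convolution semigroups of invariant states on $\G_{1}$ and on $\G_{2}$.
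\end{thm}

\begin{proof}
By \ref{F4} and Proposition~\ref{prop:mult}, an element $a\in C_{1}$ is the Fourier transform of a state of $\CzU(\G_{1})$ if and only if $\vartheta(a)$ is the Fourier transform of a state of $\CzU(\G_{2})$. By \ref{F1} we obtain a bijection. Since $\vartheta$ is an isomorphism of von Neumann algebras, the remaining assertions follow from \ref{F1} and \ref{F2}.
\end{proof}

The unitary antipodes of $\hat{\G}$ and $\hat{\G}_{\Omega}$ differ in general, so the preservation of symmetry requires an argument. We compare the antipodes first and then recover their polar decompositions. Superscripts on scaling groups and subscripts on antipodes indicate the quantum group.

\begin{thm}\label{thm:sym}
Let $\mu$ be an $\HH_{1}$-invariant state of $\CzU(\G_{1})$ and $t\in\R$. Then $\mu\circ R^{\mathrm{u}}_{1}$ and $\mu\circ\tau^{1,\mathrm{u}}_{t}$ are $\HH_{1}$-invariant, and
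\[
(\mu\circ R^{\mathrm{u}}_{1})'=\mu'\circ R^{\mathrm{u}}_{2},\qquad(\mu\circ\tau^{1,\mathrm{u}}_{t})'=\mu'\circ\tau^{2,\mathrm{u}}_{t}.
\]
In particular, a convolution semigroup of invariant states is symmetric if and only if the corresponding semigroup is.
\end{thm}

\begin{proof}
The first assertion follows from \ref{F2}, because $\hat{R}_{1}$ and $\hat{\tau}^{1}$ preserve $C_{1}$.

Let $\mathcal{E}\subseteq C_{1}$ be the linear span of the Fourier transforms of all $\HH_{1}$-invariant states. Then $\hat{R}_{1}(\mathcal{E})=\mathcal{E}$. By \ref{F3} and Theorem~\ref{thm:main}, and since $\vartheta$ preserves adjoints, we have $\mathcal{E}\subseteq D(\hat{S}_{1})$, $\vartheta(\mathcal{E})\subseteq D(\hat{S}_{2})$ and
\begin{equation}\label{eq:S}
\hat{S}_{2}(\vartheta(y))=\vartheta(\hat{S}_{1}(y))\qquad(y\in\mathcal{E}).
\end{equation}

If $f\in L^{1}(\R)$ is non-negative, then $\int f(s)\hat{\tau}^{1}_{s}(\hat{\mu})\,\mathrm{d}s$ lies in $C_{1}$ and is the Fourier transform of the positive functional $\int f(s)\,\mu\circ\tau^{1,\mathrm{u}}_{-s}\,\mathrm{d}s$. So it belongs to $\mathcal{E}$, and by linearity the same holds for every $f\in L^{1}(\R)$. It follows that for $n\ge1$ the element
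\[
x_{n}:=\sqrt{n/\pi}\int_{\R}e^{-ns^{2}}\hat{\tau}^{1}_{s}(\hat{\mu})\,\mathrm{d}s
\]
is entire for $\hat{\tau}^{1}$, with $\hat{\tau}^{1}_{z}(x_{n})\in\mathcal{E}$ for all $z\in\CC$. Moreover $\hat{S}_{1}(\hat{\tau}^{1}_{z}(x_{n}))=\hat{R}_{1}(\hat{\tau}^{1}_{z-i/2}(x_{n}))\in\mathcal{E}$. We may therefore apply \eqref{eq:S} twice, which gives
\[
\hat{\tau}^{2}_{-i}\big(\vartheta(\hat{\tau}^{1}_{z}(x_{n}))\big)=\vartheta\big(\hat{\tau}^{1}_{z-i}(x_{n})\big)\qquad(z\in\CC).
\]
Apply Lemma~\ref{lem:analytic} to $C_{2}\subseteq M_{2}$, with $\alpha_{t}=\vartheta\circ\hat{\tau}^{1}_{t}\circ\vartheta^{-1}$ and $\beta=\hat{\tau}^{2}$. It shows that $\hat{\tau}^{2}_{z}(\vartheta(x_{n}))=\vartheta(\hat{\tau}^{1}_{z}(x_{n}))$ for all $z\in\CC$. Using \eqref{eq:S} once more,
\[
\hat{R}_{2}(\vartheta(x_{n}))=\hat{S}_{2}\big(\hat{\tau}^{2}_{i/2}(\vartheta(x_{n}))\big)=\vartheta\big(\hat{S}_{1}(\hat{\tau}^{1}_{i/2}(x_{n}))\big)=\vartheta(\hat{R}_{1}(x_{n})).
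\]
As $x_{n}\to\hat{\mu}$ ultraweakly, we conclude that $\hat{\tau}^{2}_{t}(\vartheta(\hat{\mu}))=\vartheta(\hat{\tau}^{1}_{t}(\hat{\mu}))$ and $\hat{R}_{2}(\vartheta(\hat{\mu}))=\vartheta(\hat{R}_{1}(\hat{\mu}))$. By \ref{F2} these are the required identities.
\end{proof}

\begin{rem}
For Rieffel deformations we recover the correspondence of \cite{SV2}. In the notation of that paper, $\mathrm{C}_{0}(\G^{\Psi})$ is identified with the closure of the slices of
\[
\hat{\mathcal{W}}_{\Psi}=(L\ot\lambda^{R})(\mathring{\Psi})\cdot(\id\ot\iota)(\hat{W})\cdot(L\ot\lambda^{L})(\overline{\Psi}),
\]
which correspond to the slices of $\hat{W}_{\Psi}$ \cite[Theorem~3.2]{SV2}. The convolution operator of $\mu^{\Psi}$ is the restriction of the extension of $\mathscr{R}_{\mu}$ to $\mathrm{C}_{0}(\G)\rtimes\Gamma^{2}$. This extension is a bimodule map over the images of $\lambda^{L}$ and $\lambda^{R}$, and $\hat{\mu}$ commutes with the image of $L$. Applied to the second leg of $\hat{\mathcal{W}}_{\Psi}$, it therefore gives $\hat{\mathcal{W}}_{\Psi}(\hat{\mu}\ot1)$. So $\mu^{\Psi}$ has Fourier transform $\hat{\mu}$, and Theorem~\ref{thm:sym} removes the co-amenability assumption from the symmetry theorem of \cite{SV2}.
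\end{rem}

\subsection{The role of the invariance assumption}

In this subsection $\HH$ is a closed quantum subgroup of $\G$ carrying a $2$-cocycle $\Omega$. Some restriction on the states is unavoidable. If $\G$ is classical and $\G^{\Omega}$ is not, then the full state spaces are not even affinely isomorphic, since the self-adjoint part of the dual of a $\mathrm{C}^{*}$-algebra is a lattice only in the commutative case.

To say more, recall that for a unitary $u\in\Li(\hat{\G})$ the \emph{cohomologous} cocycle is $\Omega^{u}:=(u\ot u)\Omega\hat{\Delta}(u^{*})$. The map $\Ad(u)$ is an isomorphism from $\hat{\G}_{\Omega}$ onto $\hat{\G}_{\Omega^{u}}$. So by \ref{F3}, $a$ is the Fourier transform of a state on $\G^{\Omega^{u}}$ if and only if $u^{*}au$ is the Fourier transform of a state on $\G^{\Omega}$. We apply this to $\G\times\Z_{3}$, identifying the von Neumann algebra of its dual with $\Li(\hat{\G})\ot\ell^{\infty}(\Z_{3})$ and regarding $\Omega$ as a cocycle there.

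\begin{prop}\label{prop:converse}
A state $\mu$ of $\CzU(\G)$ is $\HH$-invariant if and only if, for every unitary $u\in\Li(\hat{\HH})\ot\ell^{\infty}(\Z_{3})$, the element $\hat{\mu}\ot1$ is the Fourier transform of a state on $(\G\times\Z_{3})^{\Omega^{u}}$.
\end{prop}

\begin{proof}
If $\mu$ is $\HH$-invariant, apply Theorem~\ref{thm:main} to the state $\mu\ot\delta_{0}$ and the subgroup $\HH\times\Z_{3}$, which carries $\Omega^{u}$.

Conversely, write elements of $\Li(\hat{\G})\ot\ell^{\infty}(\Z_{3})$ as triples. Put $a:=\hat{\mu}$, and take $u:=(1,v,1)$ with $v\in\Li(\hat{\HH})$ unitary. Then $(a,v^{*}av,a)$ is the Fourier transform of a state on $\G^{\Omega}\times\Z_{3}$. The antipode of the dual of this quantum group is $(x_{0},x_{1},x_{2})\mapsto(\hat{S}_{\Omega}x_{0},\hat{S}_{\Omega}x_{2},\hat{S}_{\Omega}x_{1})$. The first two coordinates of the identity in \ref{F3} thus read $\hat{S}_{\Omega}(a)=a^{*}$ and $\hat{S}_{\Omega}(a)=v^{*}a^{*}v$. Hence $a$ commutes with $v$.
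\end{proof}

It is natural to wonder whether, in Theorem~\ref{thmA}, it would be enough for $\hat{\mu}$ to commute with the two legs of $\Omega$ itself. This fails already for a coboundary on a finite quantum group.

\begin{example}\label{ex:legs}
Let $K$ be the alternating group $A_{5}$, and let $f$ be its automorphism given by conjugation with $(12)$. Put $\Li(\hat{\G}):=\mathrm{C}(K)\rtimes_{f}\Z_{2}$. This algebra is generated by $\mathrm{C}(K)$ and a self-adjoint unitary $s$ with $sms=m\circ f$ for $m\in\mathrm{C}(K)$. Extend the co-multiplication of $\mathrm{C}(K)$ by $\hat{\Delta}(s)=s\ot s$. The irreducible representations of the resulting finite quantum group are those of $K$ and their products with $s$. By \ref{F3}, the Fourier transforms of states on $\G$ are the elements $\phi_{0}+\phi_{1}s$, where $\phi_{0},\phi_{1}$ are positive-definite functions on $K$ with $\phi_{0}(e)+\phi_{1}(e)=1$.

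Let $l:=(12)(34)$, $k:=(13)(24)$ and $c:=(345)$. Then
\[
f(c)=c,\qquad f(k)=lk=kl,\qquad(kc)^{5}=e.
\]
All stabilisers of the action $(i,j)\cdot g:=l^{i}gl^{j}$ of $\Z_{2}^{2}$ on $K$ lie in the diagonal. So there is a function $u:K\to\{\pm1\}$ with $u(lg)=u(gl)=-u(g)$ for all $g$. The cocycle $\Omega:=(u\ot u)\hat{\Delta}(u)$ satisfies $\Omega(lg,h)=\Omega(g,h)=\Omega(g,hl)$. Hence every function $m$ in either leg of $\Omega$ agrees with $m\circ f$ on $\{e,c,c^{-1},k\}$.

Let $r$ be the largest eigenvalue of the self-adjoint operator $\lambda_{c}+\lambda_{c^{-1}}-\lambda_{k}$ on $\ell^{2}(K)$. This operator is non-zero and has trace zero, so $r>0$. Also $r<3$: an eigenvector $\xi$ for the eigenvalue $3$ would satisfy $\lambda_{c}\xi=\xi$ and $\lambda_{k}\xi=-\xi$, contradicting $(kc)^{5}=e$. Define
\[
\phi_{\pm}:=\delta_{e}-r^{-1}(\delta_{c}+\delta_{c^{-1}}\pm\delta_{k})\in\mathrm{C}(K).
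\]
By the choice of $r$, the function $\phi_{-}$ is positive definite. So $a:=\phi_{-}s$ is the Fourier transform of a state, and by the previous paragraph it commutes with both legs of $\Omega$. The elements $a_{t}:=e^{t(a-1)}$, $t\ge0$, are then the Fourier transforms of a continuous convolution semigroup of states on $\G$, and they too commute with both legs of $\Omega$.

On the other hand, $uau=\phi_{-}\,u\,(u\circ f)\,s=\phi_{+}s$, so the coefficient of $s$ in $ua_{t}u$ is $t\phi_{+}+O(t^{2})$. Since $\sum_{g}\phi_{+}(g)=1-3/r<0$, this coefficient is not positive definite for small $t>0$. For such $t$, the element $a_{t}$ is not the Fourier transform of any state on $\G^{\Omega}$.
\end{example}

\subsection{The commutative case}

Corollary~\ref{corB} has a simple source of examples. Let $H$ be any locally compact group, $\Omega$ a $2$-cocycle on its dual, and $H\to\mathrm{O}(n)$ a continuous homomorphism. Put $G:=\R^{n}\rtimes H$. The Gaussian semigroup on the normal subgroup $\R^{n}$ is symmetric and invariant under conjugation by $H$, so it gives a symmetric $w^{*}$-continuous convolution semigroup of states on $G^{\Omega}$.

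It was left open in \cite[Subsection~4.4]{SV2} whether a closed abelian subgroup $\Gamma\le G$ that is non-compact modulo the centre of $G$ can leave invariant a probability measure not supported by its centraliser $Z_{G}(\Gamma)$. The construction above shows that it can.

\begin{example}\label{ex:mautner}
Let $G_{0}:=\CC^{2}\rtimes\R$ be the Mautner group, in which $t\cdot(z_{1},z_{2})=(e^{it}z_{1},e^{i\sqrt{2}t}z_{2})$. Put $G:=G_{0}\times\R$ and $\Gamma:=\R\times\R$. Then $Z_{G}(\Gamma)=\Gamma$. The centre of $G$ is the second copy of $\R$, so $\Gamma$ is non-compact modulo the centre. For $t>0$ the Gaussian measure $\mu_{t}$ on $\CC^{2}$ is $\Gamma$-invariant and gives measure zero to $Z_{G}(\Gamma)$.

Let $\Psi((x,y),(x',y')):=e^{ixy'}$ on $\hat{\Gamma}=\R^{2}$. Identify $\VN(G)\vt\VN(G)$ with the algebra of essentially bounded measurable functions of $(y,y')\in\R^{2}$ with values in $\VN(G_{0})\vt\VN(G_{0})$. The cocycle $\Omega$ induced by $\Psi$ is then the function $(y,y')\mapsto\lambda_{y'}\ot1$, so for $g\in\CC^{2}$,
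\[
\hat{\Delta}_{\Omega}(\lambda_{g})(y,y')=\lambda_{y'\cdot g}\ot\lambda_{g}.
\]
For $g\ne0$ this element is not invariant under the flip, so $G^{\Psi}$ is not a classical group. Corollary~\ref{corB} turns $(\mu_{t})_{t\ge0}$ into a symmetric $w^{*}$-continuous convolution semigroup of states on $G^{\Psi}$.
\end{example}

\end{document}
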